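# The derived category of abelian Polish groups is Borel-definable

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let Λ be a countable ring or a locally compact Polish group, and let $\mathcal A$ be the quasi-abelian category of Polish Λ-modules. The main case is $\Lambda=\mathbb Z$ (the ring), which gives all abelian Polish groups.

A *module with a Polish cover* is a quotient $G/N$, where $N\to G$ is an injective morphism of $\mathcal A$. These form a category $\mathcal M$. Its morphisms are the *Borel-definable* homomorphisms, those that lift to Borel maps between the covers.

### Known results

Lupini [L1] proved that $\mathcal M$ is abelian and is the left heart $\mathrm{LH}(\mathcal A)\subset D^b(\mathcal A)$. He recently proved the nonabelian analogue [L2], using Brown's theorem [Br] that Borel cocycles classify extensions of Polish groups. For abelian groups, these results describe Hom and $\mathrm{Ext}^1$ in Borel terms.

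The higher-degree results that I know of all restrict the groups involved.

- Wigner [Wi] and Moore [Mo] identify $\mathrm{Ext}^n_{\mathcal A}(\mathbb Z,H)$ with Borel group cohomology when Λ is a locally compact group.
- Casarosa, Codenotti and Lupini [CCL] show that pro-Lie abelian Polish groups form a category of homological dimension 1.
- Clausen and Scholze [Sc, Lecture IV] embed the bounded derived category of locally compact abelian groups in the condensed one. Bergfalk and Lambie-Hanson [BL, Theorem B] show that condensed Ext consistently has its expected value for a pro-countable source and a discrete target.

### New results

We extend Lupini's theorem from the heart to the whole bounded derived category.

Let $\mathcal B$ be the abelian category of presheaves of Λ-modules on standard Borel spaces and Borel maps. If Λ is a group, this means presheaves $A$ of abelian groups with a natural action of $\mathrm{Bor}(X,\Lambda)$ on $A(X)$. Put
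$$\underline{G/N}(X)=\{\text{maps }X\to G/N\text{ with a Borel lift to }G\}.$$
This embeds $\mathcal M$ as a full subcategory of $\mathcal B$ (§2).

**Theorem A.** *The functor $G\mapsto\underline G$ induces a fully faithful functor $D^b(\mathcal A)\to D^b(\mathcal B)$. Its essential image consists exactly of the complexes whose cohomology objects are modules with a Polish cover.*

Restricting to hearts gives Lupini's equivalence $\mathrm{LH}(\mathcal A)\simeq\mathcal M$, which our proof does not use. Since $D^b(\mathcal A)\simeq D^b(\mathrm{LH}(\mathcal A))$ [Sn, §1.2], we also get
$$\mathrm{Ext}^n_{\mathcal M}=\mathrm{Ext}^n_{\mathcal B}\qquad\text{for every }n.$$
Over a countable ring, all Ext groups between Polish modules are therefore computed by the Borel cochains of §3.

The next theorem shows that there is new content in every degree. The case $n=1$ goes back to Ribe [Ri].

**Theorem B.** *Let $\Lambda=\mathbb Z$. For every $n\ge1$ there is an abelian Polish group $G$ with $\mathrm{Ext}^n_{\mathcal A}(G,\mathbb R)\neq0$. Hence $\mathcal M$ has infinite homological dimension.*

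Our method also applies to condensed modules. The partition hypotheses $\mathrm{PH}_n$ of [BBMT] are recalled in §8.

**Theorem C.** *If $\mathrm{PH}_n$ holds for all $n$ and Λ is a countable ring, then $D^b(\mathcal A)\to D^b(\mathrm{Cond}(\Lambda))$ is fully faithful. For $\Lambda=\mathbb Z$, this full faithfulness is independent of ZFC, assuming that a weakly compact cardinal is consistent.*

The negative half of the independence follows from known computations. The positive half is new. Theorems A and B are theorems of ZFC.

The result for hearts in [L1] allows any Polish ring or group Λ. We do not claim Theorem A in that generality, and we do not treat the nonabelian setting of [L2].

The proof of Theorem A has two main steps. Every Borel cocycle is cohomologous to one that is continuous at 0 (§4). Every such cocycle of positive degree becomes a coboundary on a suitable Polish cover (§5).

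**Conventions.** Unless another metric is specified, an abelian Polish group carries a complete compatible invariant metric $|x-y|$ bounded by 1. For a function $c$ into such a group, $\|c\|=\sup|c|$.

## 2. Formal reductions

We use the following standard facts ([Sn, §1.2], [Po, §A.7]). For $G,H\in\mathcal A$, the group $\mathrm{Hom}_{D^b(\mathcal A)}(G,H[n])$ vanishes for $n<0$ and is the Yoneda group $\mathrm{Ext}^n_{\mathcal A}(G,H)$ for $n\geq0$. So each class of positive degree is killed by a surjection $G'\to G$, and also by a closed embedding $H\to H'$. The left heart consists, up to isomorphism, of the injective morphisms $[N\to G]$ placed in degrees $-1,0$.

**Lemma 2.1.** *Let $\iota:\mathcal A\to\mathcal C$ be an exact fully faithful functor to an abelian category. Suppose that, for all $G,H$ and $n\ge1$, every class in $\mathrm{Ext}^n_{\mathcal C}(\iota G,\iota H)$ is killed by a surjection $G'\to G$ in $\mathcal A$. Then $D^b(\mathcal A)\to D^b(\mathcal C)$ is fully faithful. The same holds with closed embeddings $H\to H'$ in place of surjections.*

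*Proof.* Write $E^n(G)$ for either Ext group, and suppose that the comparison map is bijective in degree $n-1$. For a surjection $G'\to G$ with kernel $G''$, both theories satisfy
$$\ker\big(E^n(G)\to E^n(G')\big)\cong\operatorname{coker}\big(E^{n-1}(G')\to E^{n-1}(G'')\big).$$
So the comparison map is a bijection between these kernels. Every class in either theory lies in such a kernel, so it is bijective in degree $n$. Since $\mathcal A$ generates $D^b(\mathcal A)$ as a triangulated category, the five lemma finishes the proof. The second assertion is dual. ∎

Surjections of Polish groups have Borel sections [Ke, 12.17], so $G\mapsto\underline G$ is exact. It preserves kernels, and $\underline{G/N}=\underline G/\underline N$ by the Lusin–Souslin theorem.

Restricting to points shows that a morphism $\underline{G/N}\to\underline{H/M}$ is composition with a homomorphism $G/N\to H/M$. Evaluating it on the quotient map $G\to G/N$ shows that this homomorphism is Borel-definable. Conversely, every Borel-definable homomorphism gives such a morphism. Thus $\mathcal M\to\mathcal B$ is fully faithful.

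**The rest of Theorem A follows from full faithfulness.** The $i$-th cohomology of the image of a complex $(G^\bullet,d)$ is $\underline{\ker d^i}\big/\underline{G^{i-1}/\ker d^{i-1}}$, which lies in $\mathcal M$. Conversely, the essential image is a full triangulated subcategory, and it contains each $\underline{G/N}$ as the image of $[N\to G]$. By truncation it contains every bounded complex with cohomology in $\mathcal M$. This also identifies $\mathrm{LH}(\mathcal A)$ with $\mathcal M$.

## 3. Cochains

In §§3–5, $\Lambda=R$ is a countable ring. For an $R$-module $V$, let $\tilde R[V]$ be the free $R$-module on the set $V$, modulo the generator $[0]$. We use an elementary countable version of the Breen–Deligne resolution and its additivity homotopy (compare [Sc, Appendix to Lecture IV]).

**Lemma 3.1.** *There is a functorial resolution $Q_\bullet(M)\to M$ of all $R$-modules with*
$$Q_n(M)=\bigoplus_{j\in J_n}\tilde R[M^{r_j}],$$
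*where each $J_n$ is countable and each $r_j$ is finite.*

*Proof.* If $P$ is a functor from $R$-modules to $R$-modules with $P(0)=0$, natural maps $\tilde R[M^r]\to P(M)$ correspond to elements of $P(R^r)$, by Yoneda's lemma. So if all $P(R^r)$ are countable, a countable sum of such functors maps to $P$, surjectively on every $R^r$. Apply this to the identity functor and then to the successive kernels. The resulting augmented complex is exact on finitely generated free modules. By filtered colimits, it is exact on all free modules.

For general $M$, choose a simplicial resolution $M_\bullet\to M$ by free modules. Each $M_\bullet^r\to M^r$ is a weak equivalence of simplicial sets, so each $Q_n(M_\bullet)\to Q_n(M)$ is a quasi-isomorphism. Therefore $Q_\bullet(M)\simeq\mathrm{Tot}\,Q_\bullet(M_\bullet)\simeq M_\bullet\simeq M$. ∎

Let $G,H\in\mathcal A$. A linear map $c:Q_n(G)\to H$ is a family of functions $c_j:G^{r_j}\to H$ with $c_j(0)=0$. Put $\delta c=c\partial$. We consider three complexes
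$$C_{\rm cts}(G,H)\subset C_0(G,H)\subset C_{\rm Bor}(G,H).$$
In them, all the $c_j$ are respectively continuous, Borel and continuous at 0, or Borel.

By Yoneda's lemma, a natural map between sums of functors $\tilde R[M^r]$ sends the generator $[x]_j$ to a fixed finite sum $\sum\lambda[Ax]_{j'}$, where $\lambda\in R$ and the $A$ are matrices over $R$. Precomposition with such a map, in particular $\delta$, therefore preserves all three conditions and commutes with pointwise limits.

The presheaf $X\mapsto Q_n(\underline G(X))$ is a sum of summands of free modules on representable presheaves, so it is projective. Hence, naturally in $G$,
$$\mathrm{Ext}^n_{\mathcal B}(\underline G,\underline H)=H^n\big(C_{\rm Bor}(G,H)\big).\tag{1}$$

**Lemma 3.2.** *Let $c$ be a cocycle of degree $n\geq1$ in one of the three complexes. There is an $(n-1)$-cochain $e$ on $G\oplus G$, of the same kind, such that $e_j(0,y)=0$ for all $j$ and $y\in G^{r_j}$, and*
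$$(u+v)^*c-u^*c-v^*c=\delta\big((u,v)^*e\big)\tag{2}$$
*for all morphisms $u,v:G'\to G$.*

*Proof.* The natural chain map
$$\theta=Q(p_1+p_2)-Q(p_1)-Q(p_2):Q_\bullet(M\oplus M)\to Q_\bullet(M)$$
lifts the zero map. Its source is a complex of projective functors of $M$, so $\theta=\partial h+h\partial$ for a natural $h$. Let $q(x,y)=(0,y)$. Since $\theta Q(q)=0$, we may replace $h$ by $h-hQ(q)$. Take $e=ch$. ∎

In particular, the cohomology of each of the three complexes is an additive functor of $G$. In degree 0 this holds because cocycles are homomorphisms.

## 4. Borel cocycles can be made continuous at zero

### Barycentric subdivision

Let $Z$ be a set and $p\ge1$. Suppose Φ assigns a point of $Z$ to every nonempty tuple from $Z$ of length at most $p+1$. On the standard chain complex $\mathbb Z[Z^{\bullet+1}]$, write $w*$ for prepending the vertex $w$. In degrees at most $p$, define recursively
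$$Sx=\Phi(x)*S\partial x,\qquad Tx=\Phi(x)*(x-Sx-T\partial x),$$
where in degree 0 we set $Sx=(\Phi(x))$ and $\partial x=0$. The usual induction gives $\partial S=S\partial$ and $\partial T+T\partial=1-S$. So every function $c:Z^{p+1}\to H$ satisfies
$$c-\delta(cT)=cS+(\delta c)T.\tag{3}$$

A *flag* of $x\in Z^{q+1}$ is a tuple $(\Phi(x^q),\dots,\Phi(x^0))$, where $x^q=x$ and $x^{i-1}$ is obtained by deleting one entry of $x^i$. The recursion gives two further facts.

- **(S)** $Sx$ is a signed sum of the $(q+1)!$ flags of $x$. If $q\ge1$, the signs sum to zero.
- **(T)** $Tx$ is a signed sum of at most $N$ tuples, where $N$ depends only on $p$. Their entries are entries of $x$ or values of Φ on subtuples of $x$.

### Group cohomology

Let $V,H$ be abelian Polish groups. Call a function $c:V^{p+1}\to H$ *invariant* if it is invariant under diagonal translations. Let $B^p_{\rm Bor}(V)$ consist of the invariant Borel functions with $c(0)=0$, and let $B^p_0(V)$ consist of those that are also continuous at 0. In inhomogeneous coordinates, these are reduced cochains on the nerve of $V$.

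**Lemma 4.1.** *The inclusion $B_0(V)\subset B_{\rm Bor}(V)$ is a quasi-isomorphism.*

*Proof.* For an invariant Borel $p$-cochain $c$, put $[c]=\inf_U\sup_{U^{p+1}}|c|$, where $U$ ranges over zero neighborhoods. Thus $[c]=0$ exactly when $c\in B_0^p(V)$.

*Claim. If $p\ge1$, $[\delta c]=0$ and $\varepsilon>0$, there is an invariant Borel $b$ with $\|b\|\le N[c]+\varepsilon$ and $[c-\delta b]\le\varepsilon$.*

Fix $\eta>0$. Choose an open zero neighborhood $U$ such that $|c|\le[c]+\eta$ and $|\delta c|\le\eta$ on tuples from $U$. Since $H$ is separable, there is $h\in H$ such that the invariant Borel set $E=\{|c-h|<\eta\}$ is comeager in a nonempty open box
$$O=O_p\times\dots\times O_0\subset U^{p+1}.$$
Let $O'$ be the union of the diagonal translates of $O$. Then $E$ is comeager in $O'$. Put
$$D_p=E\cup(V^{p+1}\setminus O'),\qquad D_{i-1}=\{z\in V^i:(w,z)\in D_i\text{ for comeager many }w\}.$$
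These sets are invariant, Borel [Ke, 16.1] and comeager (Kuratowski–Ulam). In particular $D_0=V$. Choose $a_i\in O_i$ and an open zero neighborhood $W\subset U$ with $a_i+W+W\subset O_i$ for all $i$.

By induction on $i\le p$ we construct a Borel translation-equivariant Φ on $V^{i+1}$ such that
$$\Phi(x)\in x_0+a_i+W,\qquad\text{and every flag of }x\text{ lies in }D_i.$$
Start with $\Phi(x_0)=x_0+a_0$. For $i\ge1$, consider $x$ with $x_0=0$. The finitely many flags $z$ of its codimension-one faces lie in $D_{i-1}$. So comeager many $w\in a_i+W$ satisfy $(w,z)\in D_i$ for all of them. A Borel set with nonmeager sections has a Borel uniformization [Ke, 18.6], so we can choose such a $w=\Phi(x)$ as a Borel function of $x$. Extend Φ equivariantly.

The cochain $b=cT$ is invariant and Borel. If $y\in W^{i+1}$, then $\Phi(y)\in O_i\subset U$. Hence every flag of a tuple in $W^{p+1}$ lies in $D_p\cap O\subset E$. By (3), (S) and (T),
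$$|c-\delta b|\le\big((p+1)!+N\big)\eta\ \text{ on }W^{p+1},\qquad |b|\le N([c]+\eta)\ \text{ on }W^p.$$
Redefine $b$ to be 0 wherever $|b|>N([c]+\eta)$. This preserves invariance and does not change $b$ on $W^p$. Taking η small proves the claim.

Now let $c\in B^p_{\rm Bor}(V)$ with $p\geq 1$ and $\delta c\in B_0^{p+1}(V)$. Starting from $c_0=c$, the claim gives $c_k=c_{k-1}-\delta b_k$ with
$$[c_k]\le2^{-k},\qquad\|b_k\|\le N[c_{k-1}]+2^{-k}.$$
The series $b=\sum b_k$ converges uniformly, and $[c-\delta b]=0$. The constant cochain $b(0)$ has coboundary the constant $(\delta b)(0)=0$, so we may subtract it from $b$. Thus $c\in\delta B^{p-1}_{\rm Bor}(V)+B_0^p(V)$. Both complexes vanish in degree 0, so their quotient is acyclic. ∎

**Proposition 4.2.** *The inclusion $C_0(G,H)\subset C_{\rm Bor}(G,H)$ is a quasi-isomorphism.*

*Proof.* The nerve $p\mapsto G^p$ is a simplicial Polish module. For $\star\in\{0,\mathrm{Bor}\}$, form the first-quadrant double complex $K_\star^{p,q}=C_\star^q(G^p,H)$. For fixed $q$, it is $\prod_{j\in J_q}B_\star(G^{r_j})$. By Lemma 4.1, $\mathrm{Tot}\,K_0\to\mathrm{Tot}\,K_{\rm Bor}$ is a quasi-isomorphism.

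Now take cohomology in $q$ first. By additivity, the result is the complex
$$p\mapsto\mathrm{Hom}\big(\mathbb Z^p,H^q(C_\star(G,H))\big),$$
where $p\mapsto\mathbb Z^p$ is the nerve of $\mathbb Z$, viewed as a chain complex. This is a complex of free groups whose only homology is $\mathbb Z$ in degree 1. The spectral sequence therefore collapses, giving $H^{q+1}(\mathrm{Tot}\,K_\star)\cong H^q(C_\star(G,H))$ compatibly with the inclusion. ∎

## 5. Killing cocycles on a Polish cover

One module $F$ will serve as the cover in all cases. Exhaust $R$ by finite symmetric sets $\{0\}=R_0\subset R_1\subset\cdots$ such that $1\in R_1$ and $R_{m+1}$ contains $R_m+R_m$ and $R_mR_m$.

For a finitely supported sequence $a\in R^{(\mathbb N)}$, let $\ell(a)$ be the least $m$ such that $a$ has at most $2^m$ nonzero coordinates, all in $R_m$. Then ℓ is symmetric and vanishes only at 0. It is subadditive, since $\ell(a+a')\le\max(\ell(a),\ell(a'))+1$. Also $\ell(\lambda a)\le(m+1)\ell(a)$ for $\lambda\in R_m$. Therefore
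$$F=\{(a_k)_{k\ge1}:a_k\in R^{(\mathbb N)},\ \ell(a_k)/k\to0\},\quad\text{with norm }\max_k\ell(a_k)/k,$$
is a Polish $R$-module. It is zero-dimensional because its norm takes only rational values. For $i\ge1$, let $p_{ki}:F\to R$ be the $i$-th coordinate of $a_k$.

**Proposition 5.1.** *Let $n\ge1$ and let $c\in C_0^n(G,H)$ be a cocycle. There are a surjection $\pi:F\to G$ in $\mathcal A$ and a Borel cochain $b$ with $\pi^*c=\delta b$. If $c$ is continuous, then $b$ can be taken continuous.*

*Proof.* **Rank one.** Since $Q_\bullet(R)$ is a free resolution of a free module, there is a linear $s$ with $\partial s+s\partial=1$ in positive degrees. For $g\in G$, define $\rho_g:R\to G$ by $\rho_g(\lambda)=\lambda g$, and put $\beta_g=(\rho_g^*c)s$. Then
$$\delta\beta_g=\rho_g^*c.\tag{4}$$
For fixed $j$ and $y\in R^{r_j}$, the value $(\beta_g)_j(y)$ is a fixed finite sum $\sum\lambda c_{j'}(y'g)$. So it tends to 0 as $g\to0$.

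**Choice of scales.** Take $e$ from Lemma 3.2, and identify $J_{n-1}$ with a set of positive integers. For $k\ge2$, choose $\eta_k>0$ with $\eta_{k+1}\le\eta_k/2$ such that:

(a) $|e_j(y,y')|\le4^{-k}$ whenever $j\le k$ and all entries of $y,y'$ have norm at most $2\eta_k$.

Then choose open zero neighborhoods $U_k\subset G$ such that every $g\in U_k$ satisfies:

(b) $|\lambda g|\le2^{-k}\eta_k$ for $\lambda\in R_k$;

(c) $|(\beta_g)_j(y)|\le4^{-k}$ for $j\le k$ and $y\in R_k^{r_j}$.

For each $k$ these are finitely many conditions. Put $U_1=G$, and let $(g_{ki})_{i\ge1}$ be a dense sequence in $U_k$.

**The map π.** Define linear maps $F\to G$ by
$$u_{ki}=\rho_{g_{ki}}p_{ki},\qquad\tau_k=\sum_{l\ge k}\sum_iu_{li},\qquad v_{ki}=\sum_{i'>i}u_{ki'}+\tau_{k+1}.$$
The sums over $i$ are locally finite, because $a\mapsto a_k$ is locally constant. Every point of $F$ has a neighborhood on which $\ell(a_k)\le k$ for all $k$ beyond some fixed index. For such $a$ and $k$, condition (b) gives
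$$\sum_i|u_{ki}(a)|\le\eta_k,\qquad|\tau_k(a)|\le2\eta_k,\qquad|v_{ki}(a)|\le2\eta_k.\tag{5}$$
So the series converge locally uniformly, all these maps are continuous, and $\tau_k\to0$ pointwise.

Put $\pi=\tau_1$. Given $g\in G$, density lets us choose $i_1,i_2,\dots$ successively with $g-\sum_{l\le k}g_{li_l}\in U_{k+1}$. Let $a_k$ be the $i_k$-th basis vector. Then $a\in F$ and $\pi(a)=g$, so π is surjective.

**The primitive.** Put
$$b^{(k)}=\sum_i\big(p_{ki}^*\beta_{g_{ki}}+(u_{ki},v_{ki})^*e\big).$$
The $i$-th term vanishes at $x\in F^{r_j}$ if $p_{ki}$ kills every entry of $x$, since $e_j(0,y)=0$. So the sum is locally finite. Thus $b^{(k)}$ is Borel, and it is continuous if $c$ is.

By (2) and (4), the $i$-th term has coboundary $(u_{ki}+v_{ki})^*c-v_{ki}^*c$. These terms telescope, giving
$$\delta b^{(k)}=\tau_k^*c-\tau_{k+1}^*c.$$

Fix $j$ and a point of $F^{r_j}$. On a neighborhood of that point, for all large $k$, at most $r_j2^k$ terms of $b_j^{(k)}$ are nonzero. Each has norm at most $2\cdot4^{-k}$, by (a), (c) and (5). Hence $|b_j^{(k)}|\le2r_j2^{-k}$ there.

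So each component of $b=\sum_kb^{(k)}$ converges locally uniformly, and $b$ has the required regularity. Finally, $\tau_k^*c\to0$ pointwise, because $c$ is continuous at 0. Therefore $\delta b=\pi^*c$. ∎

## 6. Proof of Theorem A

First let Λ be a countable ring. By (1) and Proposition 4.2, every class in $\mathrm{Ext}^n_{\mathcal B}(\underline G,\underline H)$ is represented in $C_0^n(G,H)$. For $n\ge1$, Proposition 5.1 kills it by a Polish surjection. Lemma 2.1 gives full faithfulness.

Now let $\Lambda=\Gamma$ be a locally compact Polish group. We reduce to the ring $\mathbb Z$ using Moore's induced modules.

The forgetful functor $\mathcal B_\Gamma\to\mathcal B_{\mathbb Z}$ has a right adjoint $J$, where $JA(X)=A(\Gamma\times X)$ and $\gamma\in\mathrm{Bor}(X,\Gamma)$ acts by pullback along $(t,x)\mapsto(t\gamma(x),x)$. The unit is $a\mapsto\mathrm{pr}_\Gamma\cdot\mathrm{pr}_X^*a$, and the counit is restriction to $t=1$. Both functors are exact, so the adjunction extends to Ext groups.

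Let $\xi\in\mathrm{Ext}^n_{\mathcal B_\Gamma}(\underline G,\underline H)$ with $n\ge1$. By the case already proved, its image over $\mathbb Z$ is a Polish Yoneda class. That class is killed by a closed embedding $i:H\to H'$ of abelian Polish groups. By adjunction, the corresponding map $\underline H\to J\underline{H'}$ kills ξ.

Let $L^0(\Gamma,H')$ be the group of Haar-measurable functions modulo null sets, with local convergence in measure. It is a Polish Γ-module under right translation [Mo]. By Fubini's theorem, a Borel function $\Gamma\times X\to H'$ gives a Borel map $X\to L^0(\Gamma,H')$. This defines a morphism $J\underline{H'}\to\underline{L^0(\Gamma,H')}$. So ξ is killed by the continuous Γ-homomorphism
$$H\to L^0(\Gamma,H'),\qquad h\mapsto\big(t\mapsto i(th)\big).$$

This is a closed embedding. Indeed, suppose the images of $h_m$ tend to 0. Every subsequence has a further subsequence converging almost everywhere. Along it, $th_m\to0$ for some $t$, and hence $h_m\to0$. So the map is a topological embedding, and its image is closed because $H$ is complete. The second part of Lemma 2.1 applies. ∎

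## 7. Proof of Theorem B

Put $d=n+1$. Let $I_\bullet$ be the integral cellular chain complex of $\mathbb R^d$, tiled by unit cubes. Let $m(z)$ be the $\ell^1$-norm of a chain $z$. Then $m(\partial z)\le2d\,m(z)$.

Every cycle $z$ of positive degree bounds a chain $w$ with $m(w)\le d\,m(z)^2$. To see this, split $z$ along the components of its support, so that we may assume the support is connected. It then lies in a cube of side $m(z)$. The standard chain contraction of that cube, which collapses one coordinate at a time, sends each cell to a chain of norm at most $d\,m(z)$.

The function $\ell(z)=\log(1+m(z))$ is a group norm, and these estimates give $\ell(\partial z)\le2d\,\ell(z)$ and $\ell(w)\le2d\,\ell(z)$. Hence the Polish groups
$$P_i=\{(z_k)_{k\ge1}:z_k\in I_i,\ \ell(z_k)/k\to0\},\quad\text{with norm }\max_k\ell(z_k)/k,$$
form a complex that is exact in positive degrees. With $G=P_1/\ker\partial$, we obtain an exact sequence of Polish groups
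$$0\to P_d\to P_{d-1}\to\dots\to P_1\to G\to0.$$
Let $\xi\in\mathrm{Ext}^n_{\mathcal A}(G,P_d)$ be its class. Let $\mathrm{vol}:I_d\to\mathbb Z$ be signed volume, and define
$$v:P_d\to\mathbb R,\qquad v(z)=\sum_ke^{-k^2}\mathrm{vol}(z_k).$$
On the ball of radius ρ we have $|\mathrm{vol}(z_k)|\le e^{\rho k}$, so $v$ is a continuous homomorphism. We show that $v_*\xi\ne0$.

For an abelian Polish group $A$, let $\mathcal K^i(A)$ be the group of sequences of homomorphisms $f_k:I_i\to A$ that tend to 0 uniformly on cells. Precomposition with ∂ makes $\mathcal K(A)$ a cochain complex. The functor $\mathcal K$ is exact, because surjections of Polish groups are open. So $v_*\xi$ induces an iterated connecting map
$$H^1\mathcal K(G)\to H^d\mathcal K(\mathbb R),$$
which is zero if $v_*\xi=0$.

Let $\theta_i\in\mathcal K^i(P_i)$ be the sequence whose $k$-th term includes $I_i$ as the $k$-th coordinate. Cells are sent to elements of norm $(\log2)/k$, so this is a cochain. We have $\delta\theta_i=\partial\circ\theta_{i+1}$. Therefore the image of $\theta_1$ in $\mathcal K^1(G)$ is a cocycle, and the connecting map sends its class to $\pm[v\theta_d]$.

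Suppose $v\theta_d=\delta f$. For large $k$, the real-valued cochain $f_k$ has absolute value at most 1 on every cell. Evaluating on the cube $[0,L]^d$ gives
$$e^{-k^2}L^d\le2d\,L^{d-1}$$
for every positive integer $L$, which is impossible. ∎

## 8. Proof of Theorem C

We use condensed sets as in [Sc], with a fixed cutoff cardinal. Write $X^{\rm c}=C(-,X)$ for the condensed set of a space $X$.

Let Ω be the set of strictly increasing functions in $\omega^\omega$, ordered by eventual domination $\le^*$. The hypothesis $\mathrm{PH}_n$ says that for every coloring $\chi:\Omega^{n+1}\to\omega$ there is a map Ψ, from nonempty tuples in Ω of length at most $n+1$ to Ω, such that:

1. $f\le^*\Psi(f)$ for $f\in\Omega$;
2. $\Psi(\mathbf f)\le^*\Psi(\mathbf g)$ whenever $\mathbf f$ is a subtuple of $\mathbf g$;
3. $\chi(\Psi(\mathbf f^0),\dots,\Psi(\mathbf f^n))$ is the same for all chains of subtuples $\mathbf f^0,\dots,\mathbf f^n$ of lengths $1,\dots,n+1$.

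All $\mathrm{PH}_n$ hold after a finite-support iteration of Hechler forcing of weakly compact length [BBMT, Theorem 6.1].

The next proof combines the use of $\mathrm{PH}_n$ for discrete coefficients in [BBMT] with successive approximation, as in [Sc, Lecture III].

**Proposition 8.1.** *Assume $\mathrm{PH}_n$, where $n\ge1$. Then $H^n(X^{\rm c},H^{\rm c})=0$ for every zero-dimensional Polish space $X$ and every abelian Polish group $H$.*

*Proof.* **A local criterion.** Let $X$ be profinite or $\omega^\omega$, and let $Y\to X$ be continuous. Consider the Čech complex $C(Y_X^{\bullet+1},H)$ of continuous functions on fiber powers. It is exact in degree $n$ if there is a constant $N$ with the following property:

> For every $n$-cocycle $c$, every $x\in X$ and every $\varepsilon>0$, there is a continuous cochain $b$ over a neighborhood of $x$ with $\|b\|\le N\|c\|$ and $|c-\delta b|\le\varepsilon$ over that neighborhood.

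Indeed, refine these neighborhoods to a clopen partition and glue, obtaining a global $b$ with the same bounds. Repeat with $c-\delta b$, using $\varepsilon=2^{-k}$ at step $k$. The cochains sum uniformly to a primitive of $c$.

**Profinite spaces.** Let $Y\to X$ be a surjection of profinite spaces. Choose a locally constant $\tilde c$ on $Y^{n+1}$ that is within η of $c$ on $Y_X^{n+1}$ and has $\|\tilde c\|\le\|c\|$. Fix $y$ over $x$, and put $b=\tilde c(y,-)$. The cocycle identity gives $|c-\delta b|<(n+2)\eta$ over $x$. By compactness, this persists over a neighborhood of $x$.

So the criterion applies in every positive degree, with no set-theoretic hypothesis. By Cartan's Čech criterion, $H^{\rm c}$ has no higher cohomology on profinite spaces.

**The Baire space.** Let $X=\omega^\omega$, and put $K_f=\{y\in X:y\le f\}$ for $f\in X$. Every compact subset of $X$ lies in some $K_f$, so the $K_f^{\rm c}$ cover $X^{\rm c}$. Their finite intersections are profinite. Hence the Čech complex of $\bigsqcup_fK_f\to X$ computes the cohomology of $X^{\rm c}$.

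An $n$-cocycle $c$ consists of continuous functions $c(f_0,\dots,f_n):\bigcap_i K_{f_i}\to H$. Fix $c$, a point $x\in X$ and $\eta>0$.

Let $\mathcal D$ be the countable set of finite sums $\sum h_i1_{W_i}$, where the $W_i\subset X$ are basic clopen sets and the $h_i$ lie in a fixed countable dense subset of $H$. Every continuous function from a compact subset of $X$ to $H$ is uniformly approximable by members of $\mathcal D$. For $g\in\Omega$, let $g^{[k]}$ equal $x$ on $[0,k)$ and $\max(x,g)$ on $[k,\infty)$.

Color each tuple $g_0\le^*\dots\le^*g_n$ by a pair $(k,\varphi)\in\omega\times\mathcal D$ such that:

- $g_0\le\dots\le g_n$ on $[k,\infty)$;
- $c(g_n^{[k]},\dots,g_0^{[k]})$ is within η of φ on its domain.

Color the other tuples arbitrarily. Take Ψ from $\mathrm{PH}_n$, with constant color $(k,\varphi)$. Any tuple and subtuple occur together in a full chain, so the inequalities in item 2 all hold on $[k,\infty)$.

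There is $m\ge k$ such that every $f\in X$ has some $f'\in\Omega$ with $f\le\Psi(f')$ on $[m,\infty)$. Otherwise, choose a counterexample $f_m$ for each $m\geq k$, and choose $g\in\Omega$ with $g(i)\ge f_m(i)$ whenever $k\le m\le i$. Then $g\le^*\Psi(g)$ contradicts the choice of $f_m$ for large $m$.

Fix such an $m$ and such a map $f\mapsto f'$. Put
$$W=\{y:y|_m=x|_m\},\qquad\Phi(f_0,\dots,f_i)=\Psi(f_0',\dots,f_i')^{[k]}.$$
If $y\in W\cap K_{f_0}$, then $y\le\Phi(f_0,\dots,f_i)$. Below $m$ this holds because $y$ agrees with $x$. From $m$ onward it holds because $y\le f_0\le\Psi(f_0')\le\Psi(f_0',\dots,f_i')$.

Thus, for each $y\in W$, the set $\{f:y\in K_f\}$ is closed under Φ. So $b=cT$ is a well-defined continuous cochain over $W$, and $\|b\|\le N\|c\|$ by (T). On every flag, $c$ is within η of φ. By (3) and (S), $|c-\delta b|\le(n+1)!\,\eta$ over $W$. The criterion applies.

Finally, every nonempty zero-dimensional Polish space is a retract of $\omega^\omega$ [Ke, 2.8 and 7.8]. ∎

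*Proof of Theorem C.* The functor $G\mapsto G^{\rm c}$ is fully faithful [Sc, Proposition 1.7]. It is exact, because continuous maps from profinite spaces lift through open continuous surjections of Polish spaces, by the zero-dimensional selection theorem [Mi].

Assume all $\mathrm{PH}_n$, and let $F$ be the module of §5. Sheafifying $Q_\bullet$ gives a resolution of $F^{\rm c}$ by sums of summands of the free condensed modules on the zero-dimensional Polish spaces $F^{r_j}$. By Proposition 8.1,
$$\mathrm{Ext}^n(F^{\rm c},H^{\rm c})=H^n\big(C_{\rm cts}(F,H)\big),$$
naturally with respect to endomorphisms of $F$.

Take a class in $\mathrm{Ext}^n(G^{\rm c},H^{\rm c})$ with $n\ge1$. Pull it back along a surjection $F\to G$, which exists by Proposition 5.1 with $c=0$. It is now represented by a continuous cocycle. The continuous case of Proposition 5.1 kills it by a further surjection $F\to F$. Lemma 2.1 gives full faithfulness.

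For the negative half, let $P=(\mathbb Z^{(\omega)})^\omega$. Clausen and Scholze showed that $\mathrm{Ext}^1(P^{\rm c},\mathbb Z^{\rm c})\cong\lim^1\mathbf A$, where $\mathbf A$ is the Mardešić–Prasolov inverse system (see [BL, §2.2]). This group is nonzero under the continuum hypothesis [MP].

However, $\mathrm{Ext}^1_{\mathcal A}(P,\mathbb Z)=0$. A Polish extension with discrete kernel is a local isomorphism, so it splits over an open tail subgroup of $P$. It also splits over the complementary summand, which is free and discrete. So full faithfulness fails under the continuum hypothesis. ∎

## References

- [BBMT] N. Bannister, J. Bergfalk, J. T. Moore, S. Todorcevic, *A descriptive approach to higher derived limits*, arXiv:2203.00165.
- [BL] J. Bergfalk, C. Lambie-Hanson, *Infinitary combinatorics in condensed mathematics and strong homology*, arXiv:2412.19605.
- [Br] L. G. Brown, *Extensions of topological groups*, Pacific J. Math. 39 (1971), 71–78.
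- [CCL] M. Casarosa, A. Codenotti, M. Lupini, *Homological algebra of pro-Lie Polish abelian groups*, arXiv:2405.13444.
- [Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
- [L1] M. Lupini, *(Looking for) the heart of abelian Polish groups*, arXiv:2202.13439.
- [L2] M. Lupini, *The exact completion of the category of Polish groups*, arXiv:2608.13693.
- [Mi] E. Michael, *Selected selection theorems*, Amer. Math. Monthly 63 (1956).
- [Mo] C. C. Moore, *Group extensions and cohomology for locally compact groups III*, Trans. Amer. Math. Soc. 221 (1976).
- [MP] S. Mardešić, A. V. Prasolov, *Strong homology is not additive*, Trans. Amer. Math. Soc. 307 (1988).
- [Po] L. Positselski, *Mixed Artin–Tate motives with finite coefficients*, Moscow Math. J. 11 (2011).
- [Ri] M. Ribe, *Examples for the nonlocally convex three space problem*, Proc. Amer. Math. Soc. 73 (1979).
- [Sc] P. Scholze, *Lectures on Condensed Mathematics* (joint work with D. Clausen), arXiv:2605.03658.
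- [Sn] J.-P. Schneiders, *Quasi-abelian categories and sheaves*, Mém. Soc. Math. France 76 (1999).
- [Wi] D. Wigner, *Algebraic cohomology of topological groups*, Trans. Amer. Math. Soc. 178 (1973).
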